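\documentclass[prb,twocolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{The smallest correction to the volume law in unitary-projective dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chan, Nandkishore, Pretko and Smith showed that volume law entanglement can survive randomly placed projective measurements only if it carries a subleading correction. Their argument leaves open whether a constant correction is enough. We determine the smallest possible order of the correction in every dimension. For a chain with measurement rate $f$ and steady state entropy density $s$, we prove that the correction for an interval of length $n$ is at least $s\ln n/\ln(1/f)-O(1)$. The same bound holds for the mutual information of adjacent intervals. In $d\geq2$ dimensions, the correction for a cube of side $n$ is at least of order $n^{d-1}$. These bounds hold for arbitrary local gates, with or without feedback. We also prove that both orders are attained, for every $0<f<1$, by Clifford circuits on qubits whose gates depend on the positions of earlier measurements. The power law correction expected for random circuits in one dimension is therefore not a consequence of locality and measurement alone.
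\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A many-body system that is scrambled by local gates and probed by local measurements can settle into either of two phases. Frequent measurements confine the entanglement entropy to an area law, while rare measurements allow a volume law.\cite{CNPS,SRN,LCF1} The second possibility is surprising, since gates supply entanglement only through the boundary of a region and measurements act throughout its bulk.

Chan, Nandkishore, Pretko and Smith\cite{CNPS} turned this mismatch into a model-independent constraint. They showed that a volume law is unstable if its correction tends to zero, or if the corrections for different regions are independent with mean zero. Their argument does not exclude a positive constant.

Later work interpreted the volume law phase as an error correcting code,\cite{CBQA,GH} and related the correction to the code distance.\cite{LF,Yoshida} For random circuits in one dimension, a logarithmic correction was suggested by a rate equation\cite{CNPS} and by numerics,\cite{LCF2} and mean field and capillary wave theories gave $\frac32\ln n$.\cite{FVVY,LF} The current conjecture, supported by replica arguments and simulations, is the directed polymer value $n^{1/3}$.\cite{LVF} These predictions concern particular ensembles of gates. To our knowledge, there has been no model-independent proof that the correction is even unbounded.

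In this work we find how small the correction can be. Consider sites of dimension $q$ in a box of side $L$ in $\mathbb{Z}^d$. A time step consists of $D$ layers of nearest-neighbor unitary gates, followed by a measurement layer. In that layer each site is measured in a fixed basis with probability $f\in(0,1)$, independently of the other sites and of the past. Outcomes follow the Born rule. The initial state and the gates are arbitrary. In particular, the gates may be random and may depend on earlier measurements.

For a finite set $A$, take the von Neumann entropy of $A$ just before a measurement layer. Average it over trajectories, over the first $T$ steps, and over the translates of $A$ in the box. A \emph{steady profile} $S(A)$ is any pointwise limit of these averages along a sequence with $L,T\to\infty$ and $q,D,f$ fixed. Every such sequence has a convergent subsequence, and both orders of limits are included. For a cube of side $n$ we write
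\begin{equation}
S(n)=sn^d+g(n),\qquad s=\lim_{n\to\infty}S(n)/n^d .
\end{equation}
We prove three results.

First, for $d=1$, let $I(n)=2S(n)-S(2n)$ be the mutual information of adjacent intervals. Every steady profile satisfies, for all $n\geq1$,
\begin{equation}\label{main1}
g(n)\geq I(n)\geq s\left\lfloor\frac{\ln[1+(1-f)n/2]}{\ln(1/f)}\right\rfloor-4D\ln q .
\end{equation}
Second, for $d\geq2$, every steady profile with $s>0$ admits a $\delta>0$ such that, for all $n\geq1$,
\begin{equation}\label{main2}
g(n)\geq\delta\,n^{d-1}.
\end{equation}
Third, for every $d\geq1$ and $f\in(0,1)$ there are Clifford circuits on qubits, with fixed $D$ and product initial states, whose steady profiles have $s>0$ and
\begin{equation}\label{main3}
g(n)\leq C\,(n^{d-1}+\ln n)
\end{equation}
for all $n\geq1$. Here $C$ and $D$ depend only on $f$ and $d$. The gates depend on the positions of earlier measurements but not on their outcomes, and no additional measurements are made. The smallest correction is thus of order $\ln n$ for $d=1$ and of order $n^{d-1}$ for $d\geq2$.

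We begin in Section~\ref{sec:toy} with a toy model built from parity checks, which shows where a logarithm can come from. In Section~\ref{sec:cliff} we turn it into a circuit and obtain Eq.~\eqref{main3}, with the technical proofs in the appendices. In Section~\ref{sec:gen}, which can be read independently, we prove Eqs.~\eqref{main1} and \eqref{main2}. Section~\ref{sec:conc} discusses what remains open.

\section{A Toy Model for Protected Entanglement}\label{sec:toy}

\subsection{Linear States}

We use a class of stabilizer states whose dynamics reduces to linear algebra over $\mathbb{F}_2$. A related reduction to classical linear codes appears in Ref.~\onlinecite{HC}. Let qubit $x$ carry a linear form $\phi_x$ in binary variables $u=(u_1,u_2,\dots)$, and consider
\begin{equation}
|\Psi\rangle\propto\sum_u|\phi_1(u),\phi_2(u),\dots\rangle .
\end{equation}
Let $V(A)$ be the span of the forms in $A$. Extend a basis of $V(A)\cap V(A^c)$ to bases of $V(A)$ and of $V(A^c)$. Changing to these bases by CNOT gates on each side leaves Bell pairs and unentangled qubits, so
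\begin{equation}\label{rank}
S(A)=\dim[V(A)\cap V(A^c)]\,\ln2 .
\end{equation}

A CNOT adds one form to another. A Hadamard gate on a qubit carrying $0$ gives it a fresh variable. We take the measured basis to be the $X$ basis. Projecting qubit $x$ onto $|+\rangle$ and then applying a Hadamard replaces $\phi_x$ by $0$. The other outcome gives the same state up to a Pauli operator, which has no effect on entropies in a Clifford circuit. A measurement therefore \emph{erases} a form at a known position.

\subsection{Parity Hierarchy}

The following picture is only motivation. Give each cell of a chain one independent variable, shared with a distant region. Group the cells into nested blocks whose lengths $\ell_j$ square from one level to the next. Let each block of level $j$ store $r_j\sim\ln\ell_j$ random parities of its variables.

The parities of a block inside an interval $A$ add nothing to $V(A)$. Only the two blocks per level that straddle the ends of $A$ contribute. The $r_j$ grow geometrically, so the correction is of order $\ln n$. On the other hand, a burst of erasures that overwhelms $r_j$ parities has probability $e^{-cr_j}$, which is rare even on the scale of the next level.

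The difficulty is that the parities must be stored, renewed and used while all qubits are being measured. Moreover, an overwhelmed block must pass on only the excess of its losses, since the next level has only twice as many parities.

\section{Clifford Evolution with Feedback}\label{sec:cliff}

We now describe a classical controller that chooses the gates. It uses hierarchical simulation in the manner of G\'acs,\cite{Gacs} and it repairs the span of the stored forms rather than the individual forms, as in network coding for distributed storage.\cite{DGWWR} Gidney and Bergamaschi\cite{GB} have constructed a constant rate quantum memory on a line under more general noise. Our task differs in that the redundancy across each cut must be logarithmic at every scale.

\subsection{Processors}\label{sec:proc}

Divide a chain into cells of $w$ qubits, which are the blocks of level $0$. Set
\begin{equation}
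\begin{gathered}
\lambda=2^{20d},\qquad \lambda_j=\lambda^{2^j},\\
r_j=64\log_2\lambda_j,\qquad \rho_j=2r_j+4 .
\end{gathered}
\end{equation}
A block of level $j+1$ consists of $\lambda_j$ consecutive blocks of level $j$, its children. A level $j$ block thus has $\ell_j=\lambda_j/\lambda$ cells. A \emph{tick} of level $0$ is two time steps, and a tick of level $j+1$ is $\lambda_j^3$ ticks of level $j$.

In App.~\ref{app:proc} we show that, for suitable constants $w$ and $D$, each level $j$ block supports a \emph{processor} with $\rho_j$ registers, each holding one form. Three are \emph{guest} registers, used to build the next level. The rest are \emph{private}, and one of these is the \emph{port}.

In one tick, each register can be replaced by any linear combination of the registers of the processor and its two neighbors. The port of one child may serve as a further input or output, and the leftmost processor may create a fresh variable. After a tick the controller may \emph{clear} a register, which means that it treats the value as $0$ from then on.

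A processor may instead \emph{crash} in a tick, which clears all its registers. Crashes are determined by the measurement positions alone. For any set $\Gamma$ of distinct processor-tick pairs, of any levels,
\begin{equation}\label{crash}
\Pr[\text{all of $\Gamma$ crash}]\leq\prod_{\gamma\in\Gamma}\lambda_{\mathrm{level}(\gamma)}^{-9}.
\end{equation}

\subsection{Memory Modules}\label{sec:mod}

The private registers of a level $j$ block and of its descendants form a \emph{module}. The controller assigns to it a space of forms $V$, its \emph{content}, with $\dim V\leq\ell_j$. A \emph{cycle} of the module is one tick of its parent. At the start of a cycle the parent may make one request:
\begin{itemize}
\item \emph{Write} $\psi$. This is allowed if $\psi\notin V$ is in the port and $\dim V<\ell_j$. The content at once becomes $V+\langle\psi\rangle$.
\item \emph{Read} $\phi$, where $\phi\in V$. The module is to have $\phi$ in its port at the end of the cycle.
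\end{itemize}
Each takes the parent two ticks, since it must first deposit $\psi$ in the port or afterwards fetch $\phi$ from it. Ports are cleared when not in use. Apart from writes, $V$ can only shrink, and we call a drop in its dimension a \emph{loss}.

A level $0$ module keeps its content in one register, and serves requests by copying. A crash sets $V=0$ and makes the cycle \emph{faulty}.

For $j\geq1$, let $W$ be the sum of the contents of the children. This sum stays direct, since only forms outside $W$ will be written. The processor holds a \emph{stock} of $r_j$ random forms, each either \emph{sealed} or \emph{open}. The controller bases no decision on the value of a sealed form. An incoming $\psi$ counts as open. We maintain
\begin{equation}\label{content}
V=W+\mathrm{span}(\text{open forms}).
\end{equation}
Initially $V=0$ and the stock consists of sealed zeros.

A cycle is divided into $\lambda_j^2$ \emph{rounds} of $\lambda_j$ ticks. In each round the module attempts two tasks.
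\begin{enumerate}
\item While some open form lies outside $W$, write it into a child that is not full. Such a child exists because $\dim W<\dim V\leq\ell_j$.
\item Read a basis of the content of each child, one form at a time. Add each form to each of the $r_j$ remaining private registers, with an independent fair bit as coefficient. If a read request is pending and $\phi\in V$, also assemble $\phi$ in the port.
\end{enumerate}
These take at most $4\ell_j\leq\lambda_j$ ticks. The round is \emph{clean} if, throughout it, the processor does not crash and no child has a faulty cycle. After a clean round $V=W$, and the $r_j$ new forms are independent uniform elements of $V$. They become the sealed stock, and the old stock and $\psi$ are cleared.

A round is abandoned after its first tick with a crash or a faulty child. Its partial results and the children's ports are then cleared. Whenever a loss in a child violates Eq.~\eqref{content}, the controller opens sealed forms one at a time until equality is restored. If it runs out, it shrinks $V$ to the right-hand side.

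If the processor crashes, or if a cycle ends without a clean round, the private registers are cleared and $V$ is set to $W$. A cycle is \emph{faulty} if it contains a crash or a loss, or has no clean round. In a cycle that is not faulty the request is served.

In App.~\ref{app:diag} we prove that, for a module of level $j$,
\begin{equation}\label{reliable}
\Pr[\text{one of the first $P$ cycles is faulty}]\leq P\lambda_j^{-5}.
\end{equation}

\subsection{Steady State Entanglement}

Let the system be one block of level $J+1$. For $d\geq2$ we take $w$ to be a power of $2^d$ and lay the chain along a Hilbert curve.\cite{Butz} Along this curve consecutive sites are neighbors, and each aligned run of $2^{dk}$ sites fills a dyadic cube of side $2^k$. Every block is therefore a cube.

The top processor repeats the following program with a period of $\lambda_J^3$ of its ticks. All modules are first reinitialized. The processor then creates $\ell_{J+1}/2$ fresh variables one by one. It writes each into one child in the first half of the chain and one child in the second half, filling all the children. This takes fewer than $\lambda_J^2$ ticks. After a crash or a faulty cycle of a child, it makes no further requests in that period. By Eqs.~\eqref{crash} and \eqref{reliable}, such a failure has probability at most $2/\lambda_J$ per period.

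We start from $|0\dots0\rangle$ and let $J\to\infty$, with $T$ at least one period. In particular, $T\to\infty$ may be taken first.

At the end of a period without failure, the forms in each half span all $\ell_{J+1}/2$ variables. The same holds at every earlier time after the loading, since a module computes only with forms inside its own block. By Eq.~\eqref{rank}, each half then has entropy at least $(\ln2)/w$ per qubit. This covers a fraction $1-O(1/\lambda_J)$ of the time on average. Tiling each half by cubes of side $n$, applying subadditivity and averaging over the offset of the tiling gives $S(n)\geq n^d(\ln2)/w$.

In the other direction, a module inside a cube $A$ has content of dimension at most its number of cells. Each block cut by the boundary of $A$ adds only of order $\rho_j$ forms. The count is carried out in App.~\ref{app:count}. For all but a vanishing fraction of times and positions it gives
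\begin{equation}\label{count}
\E\dim V(A)\leq n^d/w+C(n^{d-1}+\ln n).
\end{equation}
Hence $s=(\ln2)/w$, and Eq.~\eqref{main3} follows from Eq.~\eqref{rank}.

\section{General Bounds on the Correction}\label{sec:gen}

We now return to arbitrary gates. A steady profile is translation invariant and inherits strong subadditivity.\cite{LR} The entropy of a box is therefore concave in each side length, and it vanishes when a side is zero. Its entropy per site decreases to $s$ as the sides grow.

Let $S^-(A)$ be the corresponding profile just after a measurement layer, along a subsequence if necessary. A two-site gate across a cut changes the entropy by at most $2\ln q$. Averaging over time gives the balance condition of Ref.~\onlinecite{CNPS},
\begin{equation}\label{balance}
S(A)-S^-(A)\leq2D|\partial A|\ln q ,
\end{equation}
where $|\partial A|$ is the number of bonds leaving $A$.

We use two facts about the measurement layer. Measured sites end in pure states, so any of them can be removed from $A$ without changing its entropy. Also, for fixed measurement positions, the entropy of any set does not increase on average over outcomes. This is the monotonicity of pure state entanglement under local operations,\cite{BBPS} applied to a purification if the state is mixed.

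\subsection{Logarithmic Corrections in One Dimension}

Reference~\onlinecite{CNPS} cuts an interval at every measured site, which probes $g$ only at lengths of order $1/f$. We instead cut at rare runs of measured sites, which probes every scale.

Fix $n$ and put $\sigma=[S(2n)-S(n)]/n$. Concavity gives $\sigma\geq s$, and
\begin{equation}\label{line}
S(x)\leq\sigma x+I(n)\qquad(0\leq x\leq n),
\end{equation}
with equality at $x=n$. In particular $g(n)\geq I(n)$.

Fix $k\geq1$ and scan an interval of length $n$ from left to right. Each time $k$ consecutive measured sites have been seen, remove them and restart the count. If $m$ runs are removed, there remain $m+1$ intervals, possibly empty, of total length $n-km$. The measurement positions are independent of the state. Subadditivity, the two facts above and Eq.~\eqref{line} therefore give
\begin{align}
S^-(n)&\leq\E\big[\sigma(n-km)+(m+1)I(n)\big]\nonumber\\
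&=S(n)-\E[m]\,\big(\sigma k-I(n)\big).
\end{align}
Combining this with Eq.~\eqref{balance},
\begin{equation}\label{key}
\E[m]\,\big(sk-I(n)\big)\leq4D\ln q .
\end{equation}

If the scan is continued indefinitely, the distances between completed runs are independent, with mean
\begin{equation}
\mu_k=f^{-1}+\dots+f^{-k}=\frac{f^{-k}-1}{1-f}.
\end{equation}
Run number $m+1$ is the first to end beyond site $n$, so Wald's identity gives $(\E[m]+1)\mu_k\geq n$. Thus $\E[m]\geq1$ whenever $\mu_k\leq n/2$, and then $I(n)\geq sk-4D\ln q$. The largest such $k$ is the integer in Eq.~\eqref{main1}. If that integer is zero, the bound follows from $I(n)\geq0$. This proves Eq.~\eqref{main1}.

We note three consequences. First, if $g(n)\sim\alpha\ln n$, then $\alpha\geq s/\ln(1/f)$. A universal coefficient $\alpha$ for the von Neumann entropy would thus bound $s$ independently of $q$. Second, the volume law differs from a thermal one, since Gibbs states of local chains at nonzero temperature have bounded $I(n)$.\cite{WVHC}

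Third, conditional correlations cannot decay. Let $K(n)$ be the conditional mutual information $I(A{:}C|B)$ of consecutive intervals of lengths $n,n,2n$. Then
\begin{equation}
I(2n)-I(n)=K(n)+[2S(2n)-S(n)-S(3n)].
\end{equation}
The bracket is the same quantity with $C$ shortened to length $n$, so it is at most $K(n)$. Summing over powers of two and using Eq.~\eqref{main1}, we find
\begin{equation}
\limsup_{n\to\infty}K(n)\geq\frac{s\ln2}{2\ln(1/f)} .
\end{equation}

\subsection{Area Corrections in Higher Dimensions}

Let $\sigma_i(n)$ be the entropy per unit area of an infinite slab of thickness $n$ normal to direction $i$. It is concave with limiting slope $s$. With $\delta_i=\sigma_i(1)-s\geq0$, we have
\begin{equation}
S(n)\geq n^{d-1}\sigma_i(n)\geq sn^d+\delta_in^{d-1}.
\end{equation}
To prove Eq.~\eqref{main2} it is enough to show that some $\delta_i$ is positive. Suppose that all of them vanish.

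Fix an integer $R\geq2$, and let $Q$ be a cube whose side is a multiple of $R$ and tends to infinity. Any union of unit slices of $Q$ normal to direction $i$ has entropy at most $s$ times its volume, plus $o(|Q|)$. Since $S(Q)\geq s|Q|$, the sites with $x_i\equiv0\pmod R$ have mutual information $o(|Q|)$ with the rest of $Q$.

Let $X_i$ consist of the sites of $Q$ with $x_1\equiv\dots\equiv x_i\equiv0$, and put $X_0=Q$ and $X=X_d$. Monotonicity of the mutual information gives
\begin{equation}
S(X_{i-1})=S(X_i)+S(X_{i-1}\setminus X_i)-o(|Q|).
\end{equation}
Summing over $i$ and using subadditivity,
\begin{equation}
S(X\,|\,Q\setminus X)\geq S(X)-o(|Q|)\geq s|X|-o(|Q|).
\end{equation}
The last step holds because $R^d$ translates of $X$ tile $Q$.

Let $B_x$ be the set of sites other than $x$ at sup-norm distance less than $R$ from $x$. For $x\in X$ away from the boundary, $B_x\subset Q\setminus X$. Strong subadditivity then gives
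\begin{equation}
S(X\,|\,Q\setminus X)\leq|X|\,S(x|B_x)+o(|Q|).
\end{equation}
Hence $S(x|B_x)\geq s$ for every $R$, and so $S(x|Y)\geq s$ for every finite $Y$ not containing $x$.

Removing the measured sites from a cube one at a time now lowers its entropy by at least $s$ each time. Thus $S(n)-S^-(n)\geq fsn^d$, which contradicts Eq.~\eqref{balance} for large $n$. This proves Eq.~\eqref{main2}.

\section{Conclusions}\label{sec:conc}

We have shown that the correction whose existence was established in Ref.~\onlinecite{CNPS} must diverge, and we have found its smallest possible order: $\ln n$ in one dimension and $n^{d-1}$ in higher dimensions. In one dimension the logarithm is forced by runs of $k$ measured sites, which recur at distances of order $f^{-k}$. It is attained by a hierarchy that keeps just enough parities to absorb such runs.

The lower bounds apply in particular to the usual Haar and Clifford random circuits. The matching examples use feedback on measurement positions, a large constant $D$ and a small density $s$. They establish the order of the correction but not its best coefficient. We have not determined whether the logarithm can be attained without feedback, and we have not proved the exponent $1/3$ conjectured for random circuits.\cite{LVF} Our construction shows that a proof of any power law in one dimension must use more than locality and the independence of each measurement layer from the past.

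\appendix

\section{Construction of the Processors in Section~\ref{sec:proc}}\label{app:proc}

\subsection{Cells}

A cell contains $2\rho_0$ groups of $b$ qubits, and any further qubits are idle. Half of the groups are registers and half are bins. Before a measurement layer, the form $\phi$ of a group is encoded in one of two ways:
\begin{align}
\text{keep:}&\quad(\phi,\phi,\dots,\phi),\nonumber\\
\text{dump:}&\quad(\phi+v_1+\dots+v_{b-1},v_1,\dots,v_{b-1}),
\end{align}
where the $v_i$ are fresh variables. A kept form survives unless all $b$ qubits are measured. If at least one qubit of a dumped group is measured, a change of the variables $v_i$ shows that the others are in the state $|+\rangle$, so Hadamard gates empty the group. The next gates decode whatever remains, using the known measurement positions.

Call a cell \emph{bad} in a step if one of its groups has all or none of its qubits measured. In both steps of a tick, registers are kept and bins are dumped. Between the two measurement layers, a cell is updated provided that neither it nor a neighbor was bad in the first step. The required combinations are added into its bins, which are now empty, and bins and registers are then exchanged. All this takes a bounded number $D$ of layers of Clifford gates per step.

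A cell crashes if it or a neighbor is bad in either step. The probability is at most
\begin{equation}
p_0=12\rho_0\,[f^b+(1-f)^b],
\end{equation}
and we choose $b$ so that $p_0\leq\lambda^{-90}$. A tick without a crash performs the update correctly and physically removes all older forms from the cell. Cleared registers simply receive coefficient zero in later updates.

\subsection{Higher Levels}

The guest registers of a level $j$ processor are two storage registers, old and new, and a bus. Each register of level $j+1$ is stored in $50$ copies at distinct children. There is room for this since $50\rho_{j+1}\leq\lambda_j$. Clearing a register clears its copies. We maintain that, at the start of a tick, each uncleared register has at least $26$ intact old copies.

To evaluate one update, a partial sum is swept along the buses, picking up one intact copy of each input. The result is swept back and placed in the $50$ new storage registers, and the buses are cleared. The sweep is confined to the blocks of the processors that the update involves. It can equally read or write a child's port, or start from a fresh variable supplied by the leftmost child.

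An \emph{attempt} evaluates all the updates of a processor in this way. Processors take turns according to their index modulo $3$, so their sweeps do not collide. A sweep takes at most $7\lambda_j$ ticks of level $j$, so $25$ attempts fit into $\lambda_j^3$ such ticks. A processor stops after its first attempt during which no child of it or of its neighbors crashes. At the end of the tick the old copies are cleared and the new ones take their place.

We declare that the processor crashes if these children suffer at least $25$ crashes in total during the tick. Otherwise every input retains an intact copy, some attempt succeeds, and at least $26$ copies of every output survive.

By induction, a level $j$ crash depends only on the measurement positions during that tick within $2\ell_j$ cells of the block. Crashes of level $j$ processors with equal index modulo $5$ are therefore mutually independent, at equal or different ticks. Among any $25$ crashes, five belong to one such class. The largest crash probability $p_j$ at level $j$ thus satisfies
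\begin{equation}
p_{j+1}\leq(3\lambda_j^4\,p_j)^5 .
\end{equation}
Since $3\lambda_j^4\leq\lambda^{5\cdot4^j}$, induction gives $p_j\leq\lambda^{-90\cdot4^j}$.

Now split $\Gamma$ into classes by level and by index modulo $5$. Give a class of level $j$ the weight $1/(10\cdot2^j)$, so that the weights sum to at most one. The probability that all classes crash is at most the smallest class probability, and hence at most the product of the class probabilities raised to their weights. Since $p_j^{1/(10\cdot2^j)}\leq\lambda_j^{-9}$, this proves Eq.~\eqref{crash}.

\section{Proof of Eq.~\eqref{reliable}}\label{app:diag}

We work within the $P$ cycles in question. An \emph{episode} of a module of level $j\geq1$ is a maximal run of rounds that are not clean. It is \emph{failing} if it contains a crash of the processor, a loss, or a whole cycle. These events make the cycles concerned faulty, and every faulty cycle arises in this way. At level $0$, a failing episode means a faulty cycle.

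An episode contains every cycle that it meets, except possibly the first and the last. So the cycles made faulty by a failing episode are consecutive, and they begin with the first or second cycle that it meets. They are ticks of the parent lying in rounds that are not clean. They therefore belong to a single episode of the parent, to which we \emph{attach} the episode of the child.

The proof has three steps: (i) we bound the loss in an episode, (ii) we describe failing episodes by diagrams, and (iii) we sum over diagrams. We write $r=r_j$ and $R=\lambda_j^2$.

\subsection{Loss in an Episode}

Suppose that an episode meets $\nu$ cycles and that the children lose $Y$ dimensions during it. Just before the episode, $V=W$. During it, at most $\nu$ forms are written into the module, $\dim W$ falls by at most $Y$, and $V\supseteq W$. The loss is therefore at most $Y+\nu$.

Suppose next that a failing episode contains neither a crash nor a whole cycle. Then it contains a loss, so all $r$ sealed forms were opened. Call an opening \emph{successful} if it raises the dimension of the right-hand side of Eq.~\eqref{content}. With $z$ successes, the loss is at most $Y-z$. We call the stock a \emph{dud} if all its forms are opened and $z<r/4$.

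Condition on all measurement positions. Every decision of the controller depends only on these and on the coefficients of forms already opened. A sealed form is thus uniform in the content $V^\circ$ from which it was drawn, given all earlier openings. While sealed forms remain, $V=V^\circ+\mathrm{span}(\text{open forms})$. So when Eq.~\eqref{content} fails, its right-hand side does not contain $V^\circ$, and the next opening succeeds with conditional probability at least $1/2$.

Specify any set of stocks by their modules and the rounds in which they were made. The product over these stocks of
\begin{equation}
(4/3)^{\text{openings}}\,2^{-\text{successes}}
\end{equation}
is a supermartingale starting at one. A dud contributes at least $(4/3)^r2^{-r/4}\geq2^{r/8}=\lambda_j^8$. The conditional probability that all the specified stocks are duds is therefore at most the product of the corresponding factors $\lambda_j^{-8}$.

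\subsection{Diagrams}

Each diagram carries two integers, $N\geq0$ and $\nu\geq1$. A level $0$ diagram is a single crash, with $N=\nu=1$. A diagram of a level $j$ module consists of:
\begin{itemize}
\item a run of $k\geq1$ rounds, meeting $\nu$ cycles;
\item a set of $h$ crashes of the processor during the run;
\item a set of diagrams of the children, each beginning in one of the $k\lambda_j$ ticks of the run or in the tick before it.
\end{itemize}
Using primes for the diagrams of the children, we put $Y=\sum N'$ and require
\begin{equation}\label{cover}
k\leq h+\textstyle\sum\nu' .
\end{equation}
The diagram also has one of four types:
\begin{enumerate}
\item[(a)] $h\geq1$, with $N=Y+\nu$;
\item[(b)] $k\geq R$, with $N=Y+\nu$;
\item[(c)] the stock made just before the run is marked as a dud, with $N=Y+\nu$;
\item[(d)] $Y\geq r/4$, with $N=Y-r/4$.
\end{enumerate}

By induction, each failing episode yields a diagram whose $N$ bounds its loss. At level $0$ we take the first crash of the cycle. At level $j$ we take the rounds of the episode, its crashes, and the diagrams of the attached episodes. Equation~\eqref{cover} holds because every round contains a crash or a faulty cycle of a child. Step (i) supplies the type and the bound on the loss.

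The crashes and duds in such a diagram, including those at lower levels, all occur. They are distinct, because they belong to distinct episodes. Define the \emph{cost} of a diagram as the product of $\lambda_i^{-9}$ for each level $i$ crash and $\lambda_i^{-8}$ for each level $i$ dud. By Eq.~\eqref{crash} and step (i), the cost bounds the probability that a given diagram arises from an episode.

\subsection{Sum over Diagrams}

Give each diagram the weight $2^N8^\nu\times\text{cost}$, which is at least its cost. Let $\epsilon_j$ be the supremum, over level $j$ modules and their cycles, of the total weight of diagrams beginning in that cycle. By the union bound, it is enough to show $\epsilon_j\leq\lambda_j^{-5}$. At level $0$ we have $\epsilon_0\leq16\lambda^3\lambda^{-9}\leq\lambda^{-5}$.

At level $j$, fix a run of $k$ rounds. We sum $2^Y$ times the cost of the crashes and of the children's diagrams, over all choices of these two sets. By Eq.~\eqref{cover} we may insert the factor $8^{h+\sum\nu'-k}\geq1$. The available diagrams of the children have total weight at most
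\begin{equation}
\lambda_{j-1}(k\lambda_j+1)\,\epsilon_{j-1}\leq2k\lambda_{j-1}^{-2}.
\end{equation}
The sum is therefore at most
\begin{equation}\label{four}
8^{-k}\,(1+8\lambda_j^{-9})^{k\lambda_j}\exp(2k\lambda_{j-1}^{-2})\leq4^{-k}.
\end{equation}

For type (a) we gain a further factor $8k\lambda_j^{-8}$, from the inequality $(1+x)^a-1\leq ax(1+x)^a$. Type (c) gains $\lambda_j^{-8}$ from the dud, and type (d) gains $2^{-r/4}=\lambda_j^{-16}$. The remaining factor in the weight is at most $16^\nu\leq256\cdot2^k$, since $\nu\leq2+k/R$. There are $R$ choices for the first round, so
\begin{align}
\epsilon_j&\leq256R\sum_{k\geq1}2^{-k}\big[(8k+2)\lambda_j^{-8}+\mathbf{1}_{k\geq R}\big]\nonumber\\
&=256\lambda_j^2\,\big(18\lambda_j^{-8}+2^{1-R}\big)\leq\lambda_j^{-5}.
\end{align}
This proves Eq.~\eqref{reliable}.

\section{Proof of Eq.~\eqref{count}}\label{app:count}

\subsection{Origin of the Forms in a Cell}

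Call the update of one register, or the retention of one value through a tick, an \emph{operation}. In App.~\ref{app:proc}, each value placed in a guest register is a linear combination of the inputs of a single operation one level up. It lies in the block of a processor that this operation involves. The operations ordered by a module involve only its own processor.

Ascending from a cell $x$, we see that each form computed by $x$ serves a module $M$ whose block contains $x$, or else the top processor. Two properties follow.
\begin{enumerate}
\item[(L1)] A form serving $M$ is a linear combination of the private registers of the processor of $M$ and the child's port in use, taken at the start of the current tick of $M$.
\item[(L2)] A form serving a level above $i$ is a linear combination of the registers of the five level $i$ processors nearest to $x$ along the chain, taken at the start of their current tick. The only exception is the leftmost level $i$ block, where fresh variables are created.
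\end{enumerate}
We may ignore the keep and dump encodings, since they act within a cell. In Eq.~\eqref{count}, $V(A)$ is understood with these encodings undone in every cell contained in $A$, which does not change $S(A)$.

\subsection{Dimension Count}

Let $A$ be a cube of side $n$, let $a_j$ be the side of a level $j$ block, and let $i\geq1$ be the least level with $a_i>n$. Then $\rho_i=O(1+\ln n)$. We discard positions at which $A$ meets the leftmost level $i$ block, and the first three level $i$ ticks of each period. For fixed $n$ these are vanishing fractions as $J\to\infty$.

Call a block \emph{cut} if it meets $A$ without being contained in $A$. Call it \emph{maximal} if it is contained in $A$ and its parent is cut. A cut block meets a face of $A$, so the number of cut blocks of level $j$ is
\begin{equation}
c_j\leq2d\,(n/a_j+2)^{d-1}.
\end{equation}
Cut cells contribute at most $wc_0$ to $\dim V(A)$. Every other cell of $A$ lies in a unique maximal block $B$, of some level $j<i$.

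Call such a cell \emph{stale} if it crashed in every level $0$ tick of the previous cycle of $B$. That cycle has $\ell_{j+1}^3$ such ticks, so the probability is at most $2^{-\ell_{j+1}}$. The expected number of stale cells is thus at most one per cut parent, and each contributes at most $w$.

A cell that is not stale holds only forms that it computed in the current or previous cycle of $B$. We sort these forms by the module $M$ that they serve.

\emph{Case 1: $M$ is $B$ or a descendant of $B$.} By the rules of Section~\ref{sec:mod}, each form listed in (L1) either belonged to the content of $M$ in the same or the preceding cycle of $M$, or is being deposited in its port by its parent. The content of a child, and any form being deposited in it, lie in the content of the parent at the start of that tick of the parent. Finally, the content of $B$ grows only by deposits.

All forms in this case therefore lie in the content of $B$ as it stood two cycles before the start of the current one, together with the forms deposited in $B$ since then. These contents have total dimension at most $\sum_B\ell_{\mathrm{level}(B)}\leq n^d/w$. A parent deposits at most one form per tick, so the deposits add at most three dimensions per cut block.

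\emph{Case 2: $M$ is a cut block of level $j'$, with $j<j'\leq i$.} The form was computed in the current or previous tick of $M$. By (L1), this case adds at most $2(\rho_{j'}+1)$ dimensions per cut block.

\emph{Case 3: the form serves a level above $i$.} By (L2), this case adds at most $10\rho_i$ dimensions per cut block of level $i$.

Altogether, with a constant $C'$ depending only on $w$,
\begin{equation}
\E\dim V(A)\leq n^d/w+C'\sum_{j=0}^{i}\rho_jc_j .
\end{equation}
The $\rho_j$ grow geometrically and the $a_j$ grow doubly exponentially. The sum is therefore $O(\rho_i)$ for $d=1$, and $O(n^{d-1}+\rho_i)$ for $d\geq2$. This proves Eq.~\eqref{count}.

\end{document}
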